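\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathcal X}
\newcommand{\J}{\mathcal J}
\newcommand{\Jb}{\overline{\mathcal J}}
\newcommand{\Pth}{\mathcal P}
\newcommand{\HH}{\mathcal H}
\newcommand{\m}{\boldsymbol m}
\newcommand{\bh}{\boldsymbol h}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\boa}{\boldsymbol\alpha}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\hw}{\mathrm{hw}}
\newcommand{\tp}{\mathrm{top}}
\newcommand{\ot}{\otimes}
\newcommand{\cat}{\,|\,}

\title{Level Set Structure of Periodic Soliton Cellular Automata\\ of Arbitrary Rank}
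\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We let paths act on a space of semi-infinite rigged configurations, and use the fixed points of this action to study the periodic $A^{(1)}_n$ soliton cellular automaton on an arbitrary tensor product of Kirillov--Reshetikhin crystals. We find a necessary and sufficient condition on the conserved quantities for all time evolutions to be defined on a level set and to be linearized by extended rigged configurations. Under this condition the level set is a disjoint union of explicit tori. This extends Takagi's theorem on the periodic box-ball system to every rank, and proves the linearization that Kuniba and Takagi conjectured for positive vacancy numbers.
\end{abstract}

\section{Introduction}\label{sec:1}

The Liouville--Arnold theorem describes the motion of a completely integrable Hamiltonian system. Once the first integrals are fixed at regular values, every compact component of the level set is a torus, on which the commuting flows act by translations \cite{A}. Takagi \cite{T} proved a discrete counterpart for the periodic box-ball system \cite{YT,YYT}. Starting from the inverse scattering method of \cite{KTT}, he identified each orbit of the commuting time evolutions with the integer points of an explicit torus.

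The periodic box-ball system is the simplest of the periodic $A^{(1)}_n$ automata of Kuniba and Takenouchi \cite{KTk}. Their states are the elements of a tensor product
\[
B=B^{r_1,s_1}\ot\cdots\ot B^{r_L,s_L}
\]
of Kirillov--Reshetikhin crystals, and the box-ball system is the case $n=1$, $B=(B^{1,1})^{\ot L}$. We have two goals. One is to construct an action of the states on semi-infinite rigged configurations and to show that its iterates converge (Theorems~\ref{th:action} and~\ref{th:fixed}). The other is to obtain from this the invariant tori for all $n$ and $B$, together with the exact range in which this description is valid (Theorems~\ref{th:main} and~\ref{th:converse}).

We first explain the difficulty and what is known. The time evolution $T^{(r)}_l$ sends a carrier $v\in B^{r,l}$ through the state, and the carrier has to come back to its initial value. Beyond the box-ball system such a carrier need not exist, and two such carriers may produce different states. Even if all time evolutions are defined on a state, they may fail to be defined on its image.

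The conserved quantities are encoded in the \emph{soliton content} $\m=(m_{(a,i)})$, where $1\le a\le n$ and $i\ge1$. Let $\HH$ be its support and $C$ the Cartan matrix of $A_n$. The \emph{vacancy numbers} are
\[
P_{(a,i)}=\sum_{k=1}^L\delta_{a,r_k}\min(i,s_k)-\sum_{(b,j)}C_{ab}\min(i,j)\,m_{(b,j)} .
\]
Kuniba and Takenouchi conjectured a formula for the dynamical periods. They also conjectured that a level set of fixed weight which is stable under the time evolutions has the cardinality
\begin{equation}\label{eq:omega}
\Omega(\m)=(\det F)\prod_{t\in\HH}\frac1{m_t}\binom{P_t+m_t-1}{m_t-1}
\end{equation}
found in the Bethe ansatz at $q=0$ \cite{KN}. The matrix $F$ is given in \eqref{eq:F}.

The work closest to ours is that of Kuniba and Takagi \cite{KT}, on $B=(B^{1,1})^{\ot L}$ with arbitrary $n$. Assuming $P_t\ge1$ for $t\in\HH$, they conjectured that the time evolutions preserve the level set, that every orbit contains a highest state, and that extended rigged configurations linearize the dynamics. From these conjectures they deduced a decomposition into tori. To our knowledge the conjectures have remained open for $n\ge2$. The case $n=1$, $B=(B^{1,s})^{\ot L}$ was treated by Kuniba and Sakamoto \cite{KS2}. Takagi and Yoshikawa \cite{TY} proved that the periodic carrier exists and is unique in a geometric lifting of the automata, a property which the automata themselves do not always have.

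Let $N_a$ be the largest $i$ with $m_{(a,i)}>0$, and put $N_a=0$ if there is none. We call $\m$ \emph{regular} if all its vacancy numbers are non-negative and
\begin{equation}\label{eq:regular}
m_{(a,i)}+P_{(a,i)}>0\qquad\text{for } 1\le a\le n,\ 1\le i\le N_a .
\end{equation}
We prove that all time evolutions are defined on the level set and are linearized by extended rigged configurations if and only if $\m$ is regular. In that case every orbit is a torus, and the conjectured formulas for the periods and the volume hold. Every content of the periodic box-ball system is regular, and so is every content with $P_t\ge1$ on $\HH$. Hence the result contains the theorem of \cite{T} and the conjectures of \cite{KT} just described. The paper \cite{KT} also proposes a reduced dynamics, with some time evolutions discarded, when vacancy numbers vanish. We do not study such reduced dynamics on irregular level sets.

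Our proofs rest on four known properties of the Kirillov--Schilling--Shimozono bijection \cite{KKR,KSS,Sa}, stated in Subsection~\ref{ss:removal}. Several ideas are borrowed as well. The use of $R$-invariance to linearize a box-ball system is from \cite{KOSTY}. The passage from a highest state $p$ to its powers $p^{\ot k}$ is from \cite{KTT,KS1}. The angle variables and the analysis of their orbits are from \cite{KTT,T,KT}. The new point is that the angle variable of an arbitrary state is read off from a fixed point. We therefore never have to bring the state into highest form first.

Section~\ref{sec:2} constructs the action and Section~\ref{sec:3} its fixed points. Section~\ref{sec:4} applies them to the automaton. Periods and multiplicities of the tori are computed in Section~\ref{sec:5}. Appendix~\ref{app} contains two auxiliary lemmas.

\section{Construction of an action of paths}\label{sec:2}

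\subsection{Crystals and vacancy numbers}

For $1\le r\le n$ and $s\ge1$, the crystal $B^{r,s}$ consists of the $r\times s$ semistandard tableaux with letters $1,\dots,n+1$. A \emph{product} is a finite, possibly empty, tensor product of such crystals. Its elements are \emph{paths}. Weights, components and highest elements refer to the classical algebra $A_n$. In our convention $w\ot w'$ is highest if and only if $w$ is highest and $\varepsilon_a(w')\le\lambda_a$ for all $a$, where $\sum_a\lambda_a\Lambda_a$ is the weight of $w$.

We write $\hw(w)$ for the highest element in the component of $w$, and $u_B$ for the tensor product of the highest tableaux of the factors of $B$. We abbreviate $w^{\ot k}$ and $B^{\ot k}$ to $w^k$ and $B^k$. The path $w^*$ is obtained from $w$ by reversing the order of the factors, rotating each tableau by $180^\circ$, and replacing each letter $j$ by $n+2-j$. The map $*$ sends components to components.

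The symbol $\simeq$ denotes a composition of combinatorial $R$ maps \cite{Sh}. On two equal crystals $R$ is the identity. The local energy of $b\ot b'\in B^{r,s}\ot B^{r',s'}$ is the number of boxes of the product tableau $b'\cdot b$ outside the shape $(s^r)+(s'^{\,r'})$. Moving $v\in B^{r,l}$ through a path $w$ gives a relation $v\ot w\simeq w'\ot v'$. The sum of the local energies met on the way is denoted by $E(v;w)$.

A \emph{type} is a pair $t=(a,i)$, consisting of a \emph{colour} $1\le a\le n$ and a \emph{length} $i\ge1$. All vectors are indexed by types. Put
\[
G_{(a,i),(b,j)}=C_{ab}\min(i,j),\qquad \bh_{r,l}=\bigl(\delta_{a,r}\min(i,l)\bigr)_{(a,i)},
\]
and let $\bh(B)$ be the sum of $\bh_{r,s}$ over the factors $B^{r,s}$ of $B$. For a finitely supported integer vector $\nu$ we define
\[
Q_{(a,i)}(\nu)=\sum_j\min(i,j)\,\nu_{(a,j)},\qquad P(B,\nu)=\bh(B)-G\nu .
\]
With $Q_{(a,0)}=0$, one recovers $\nu_{(a,i)}=2Q_{(a,i)}-Q_{(a,i-1)}-Q_{(a,i+1)}$.

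\subsection{Semi-infinite rigged configurations}\label{ss:removal}

A \emph{semi-infinite rigged configuration} is a family $x=(x_t)$ of weakly increasing sequences $x_t=(x_{t,1},x_{t,2},\dots)$ of non-negative integers. Each sequence is finite or infinite, and all but finitely many are empty. Let $\X$ be the set of these families. An entry of $x_t$ is a \emph{string} of type $t$, and its value is the \emph{depth} (or corigging) of the string. Strings of depth $0$ are \emph{singular}.

For a vector $f$, we write $x+f$ for the result of adding $f_t$ to every entry of $x_t$. We call $y\in\X$ \emph{finite} if it has finitely many strings. For finite $y$, the family $y\cat z$ is obtained by concatenating $y_t$ and $z_t$ for each $t$. This notation is used only when the resulting sequences are weakly increasing.

For finite $x$, let $\nu_t(x)$ be the number of strings of type $t$, and write $Q_t(x)$ and $P(B,x)$ for $Q_t(\nu(x))$ and $P(B,\nu(x))$. The set $\RC(B)$ of ordinary \emph{rigged configurations} consists of the finite $x$ in which each string of type $t$ has depth at most $P_t(B,x)$. The \emph{rigging} of the string is $P_t(B,x)$ minus its depth. Let $\theta$ be the involution of $\RC(B)$ that exchanges depths and riggings. All vacancy numbers $P_t(B,x)$ of $x\in\RC(B)$ are non-negative, by Lemma~\ref{lem:concave}.

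The removal algorithm of \cite{KSS} refers only to depths, so it makes sense on $\X$. It is built from two kinds of \emph{steps}. Below $\chi(\cdot)$ is $1$ or $0$ according as its argument is true or false.

\medskip\noindent
\emph{Step $\mathsf S_{r,s}$.} Add $1$ to the depth of every string of type $(r,i)$ with $i<s$.

\medskip\noindent
\emph{Step $\mathsf D_r$.} Put $\ell_0=\dots=\ell_{r-1}=1$. For $a=r,r+1,\dots$, let $\ell_a$ be the least $i\ge\ell_{a-1}$ such that $x_{(a,i)}$ begins with a singular string, and \emph{choose} that string. At the first $a\le n+1$ for which there is no such $i$, output the letter $a$ and put $\ell_b=\infty$ for $b\ge a$. Delete the chosen strings, and add
\begin{equation}\label{eq:Delta}
\Delta_{(a,i)}=-\chi(\ell_{a-1}\le i)+2\chi(\ell_a\le i)-\chi(\ell_{a+1}\le i)
\end{equation}
to the depth of each remaining string of type $(a,i)$. Finally, for each chosen string with $\ell_a>1$, put a singular string at the front of $x_{(a,\ell_a-1)}$.

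\medskip
We have $|\Delta_{(a,i)}|\le1$, and $\Delta_{(a,i)}=-1$ exactly when $\ell_{a-1}\le i<\ell_a$. Strings of these types are not singular, so depths stay non-negative.

The map $\delta_{r,s}:\X\to\X$ performs $\mathsf S_{r,j},\mathsf D_r,\mathsf D_{r-1},\dots,\mathsf D_1$ in this order, for $j=s,s-1,\dots,1$. The letters produced fill an $r\times s$ array, column by column from the left and each column from the bottom. This array is the \emph{output}. For a product $B$, the map $\delta_B$ applies $\delta_{r,s}$ for the factors of $B$ from the last to the first. Let $K(B)$ be its number of steps.

Each step is accompanied by a change of product. The step $\mathsf S_{r,s}$ replaces a last factor $B^{r,s}$ by $B^{r,s-1}\ot B^{r,1}$, and $\mathsf D_r$ replaces a last factor $B^{r,1}$ by $B^{r-1,1}$. Factors $B^{r,0}$ and $B^{0,1}$ are omitted. The change in the depth of an unchosen string is then the change in its vacancy number. Thus, on rigged configurations, unchosen strings keep their riggings.

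We use the following known results.
\begin{itemize}
\item[(F1)] Each step sends rigged configurations of the old product to rigged configurations of the new one. For every $B$ there is a bijection $\phi$ from the highest paths in $B$ onto $\RC(B)$, and $w$ has weight $\sum_aP_{(a,i)}(B,\phi(w))\Lambda_a$ for large $i$. If $w\ot w'\in B\ot B'$ is highest, then $\delta_{B'}$ sends $\phi(w\ot w')$ to $\phi(w)$ with output $w'$ \cite[Section~4]{KSS}.
\item[(F2)] If $w\simeq w'$ are highest, then $\phi(w)=\phi(w')$ \cite[Lemma~8.5]{KSS}.
\item[(F3)] If $w$ is highest, then $\phi(\hw(w^*))=\theta(\phi(w))$ \cite[Theorem~5.6]{KSS}.
\item[(F4)] If $w$ is highest and $u$ is the highest element of $B^{r,l}$, then $E(u;w)=Q_{(r,l)}(\phi(w))$ \cite[Proposition~4.1]{Sa}.
\end{itemize}
In \cite{KSS} highest paths are represented by their recording tableaux, on which $w\mapsto\hw(w^*)$ is evacuation. A formulation by crystals, with the opposite order of tensor factors, is in \cite[Section~4]{Sch}.

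\begin{example}\label{ex:1}
Let $n=2$, and let $x$ consist of
\[
x_{(1,1)}=(0,1,1,1,2,2,2,\dots),\qquad x_{(2,1)}=(0,1,2,\dots).
\]
The step $\mathsf D_2$ outputs $3$ and turns the second sequence into $(2,3,4,\dots)$. Then $\mathsf D_1$ outputs $2$. So the output of $\delta_{2,1}$ is the column with letters $2,3$, and $x'=\delta_{2,1}x$ is given by
\[
x'_{(1,1)}=(2,2,2,3,3,3,\dots),\qquad x'_{(2,1)}=(1,2,3,\dots).
\]
\end{example}

\subsection{The action of paths}

Let $\tp_D(x)$ consist of the strings of $x$ that are among the first $D$ of their type and have depth at most $D$. We say that $x_k\to x$ if, for each $D$, we have $\tp_D(x_k)=\tp_D(x)$ for all large $k$.

\begin{lemma}\label{lem:local}
Let $K=K(B)$ and $x=y\cat z$. Suppose that, for every type, either $y$ has more than $K$ strings of that type or all strings of $z$ of that type are deeper than $K$. Then $\delta_B$ makes the same choices on $x$ and on $y$, and
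\[
\delta_Bx=(\delta_By)\cat(z-P(B,\nu)),\qquad \nu=\nu(y)-\nu(\delta_By).
\]
All entries of $\nu$ and $P(B,\nu)$ are at most $K$ in absolute value.
\end{lemma}

\begin{proof}
A step deletes or creates at most one string of each type, at the front of its sequence, and it changes the other depths by at most one. So during the $K$ steps no string of $z$ is both first in its sequence and singular. These strings therefore affect no choice. The changes in their depths add up to $-\bh(B)+G\nu$.
\end{proof}

\begin{theorem}\label{th:action}
For every product $B$, the map $x\mapsto(\delta_Bx,\ \text{output})$ is a bijection $\X\to\X\times B$. Write its inverse as $(x,w)\mapsto x\cdot w$. Both maps are continuous, and
\[
(x\cdot w)\cdot w'=x\cdot(w\ot w'),\qquad x\cdot w=x\cdot\tilde w\quad\text{if } w\simeq\tilde w .
\]
The maps $\delta_B$ for different products commute with each other.
\end{theorem}

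\begin{proof}
We begin with finite elements, using a large auxiliary factor as in \cite{KSY}. Let $V=(B^{1,1}\ot\cdots\ot B^{n,1})^M$, so that $\bh(V)_t=M$ for all $t$. Any two finite elements lie in $\RC(V\ot B)$ for large $M$. By (F1) their outputs belong to $B$, and the map is injective on finite elements.

Conversely let $x$ be finite and $w\in B$. For large $M$ we have $x=\phi(w_0)$ with $w_0\in V$, and all coefficients of the weight of $w_0$ are $M-O(1)$. Hence $w_0\ot w$ is highest for large $M$, and $(x,w)$ has the preimage
\begin{equation}\label{eq:finite}
x\cdot w=\phi(w_0\ot w).
\end{equation}

Now let $K=K(B)$ and $D>2K$. By Lemma~\ref{lem:local}, $\delta_B$ makes the same choices on any $x\in\X$ as on $\tp_D(x)$, and
\begin{equation}\label{eq:cont1}
\tp_{D-K}(\delta_Bx)=\tp_{D-K}(\delta_B\,\tp_D(x)).
\end{equation}
To construct a preimage of $(x',w)$, write $x'=y'\cat z'$ with $y'=\tp_D(x')$. Put $y=y'\cdot w$ and $z=z'+P(B,\nu(y)-\nu(y'))$. Fix a type.
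\begin{itemize}
\item If $y'$ has $D$ strings of this type, then $y$ has more than $K$, and the last of them is never chosen.
\item Otherwise the strings of $z$ of this type are deeper than $D-K>K$, while any string of $y$ that is eventually chosen has depth at most $K$.
\end{itemize}
A string of $y$ that is never chosen becomes a string of $y'$, and it undergoes the same shift that takes $z$ to $z'$. So in both cases no string of $y$ is deeper than a string of $z$. Thus $x=y\cat z$ belongs to $\X$, and it is a preimage of $(x',w)$ by Lemma~\ref{lem:local}. Moreover
\begin{equation}\label{eq:cont2}
\tp_{D-K}(x)=\tp_{D-K}(\tp_D(x')\cdot w),
\end{equation}
and $x$ is finite if $x'$ is.

Suppose that $x_1$ and $x_2$ have the same image. By \eqref{eq:cont1}, the finite elements $\delta_B\tp_D(x_1)$ and $\delta_B\tp_D(x_2)$ have the same $\tp_{D-K}$. Applying \eqref{eq:cont2} to them gives $\tp_{D-2K}(x_1)=\tp_{D-2K}(x_2)$ for all large $D$, so $x_1=x_2$. This proves bijectivity, and \eqref{eq:cont1} and \eqref{eq:cont2} give continuity.

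The first identity holds by the definition of $\delta_B$. The second holds for finite $x$ by \eqref{eq:finite} and (F2), and for all $x$ by continuity. Finally, write any $x$ as $y\cdot(w\ot w')$ with $w\in B$ and $w'\in B'$. Since $w\ot w'$ is related by $\simeq$ to an element of $B'\ot B$, both $\delta_B\delta_{B'}x$ and $\delta_{B'}\delta_Bx$ equal $y$.
\end{proof}

For $w\in B$, let $\nu_t(x,w)$ be the net number of strings of type $t$ that $\delta_B$ removes from $x\cdot w$. The vector $\nu=\nu(x,w)$ is a locally constant function of $x$. If $x_t$ is finite, then $(x\cdot w)_t$ has $\nu_t$ more entries than $x_t$. If $x_t$ is infinite, then so is $(x\cdot w)_t$, and
\begin{equation}\label{eq:tail}
(x\cdot w)_{t,\beta+\nu_t}=x_{t,\beta}+P_t(B,\nu)\qquad\text{for large }\beta .
\end{equation}

The next lemma extends the rule for concatenating highest paths used in \cite{KTT,KS1,KT}.

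\begin{lemma}\label{lem:concat}
Let $q\in B$ be highest and $y=\phi(q)$. Then $z\cdot q=y\cat(z+P(B,y))$ for all $z\in\X$. In particular $z\cdot u_B=z+\bh(B)$.
\end{lemma}

\begin{proof}
Run $\delta_B$ on $y$, and consider a step from $y_1\in\RC(B_1)$ to $y_2\in\RC(B_2)$. We claim that the same step sends $y_1\cat(z+P(B_1,y_1))$ to $y_2\cat(z+P(B_2,y_2))$, with the same output. This is clear for $\mathsf S_{r,s}$.

For $\mathsf D_r$, let $\ell_a$ be the lengths determined by $y_1$. If $\ell_{a-1}\le i<\ell_a$, then
\[
P_{(a,i)}(B_1,y_1)=P_{(a,i)}(B_2,y_2)+1\ge1 .
\]
So the additional strings of type $(a,i)$ are not singular, and the choices are unchanged. This proves the claim. After the last step we are left with $z$, and the output is $q$.
\end{proof}

\begin{lemma}\label{lem:energy}
Let $v\in B^{r,l}$ and $x\in\X\cdot v$. Then $E(v;w)=Q_{(r,l)}(\nu(x,w))$ for every path $w$.
\end{lemma}

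\begin{proof}
By continuity we may assume that $x=\phi(w_0\ot v)$, where $w_0\ot v\ot w$ is highest. Since $R$ is the identity on $B^{r,l}\ot B^{r,l}$, a carrier that has just passed the factor $v$ is equal to $v$. Hence $E(v;w)=E(u;w_0\ot v\ot w)-E(u;w_0\ot v)$, and (F4) applies.
\end{proof}

\section{A dynamical system on semi-infinite rigged configurations}\label{sec:3}

From now on $B$ is a fixed product. For $p\in B$ of dominant weight we study the iterates of the map $x\mapsto x\cdot p$. Put $y_k=\phi(\hw(p^k))\in\RC(B^k)$.

\subsection{Dependence on the initial point}

\begin{lemma}\label{lem:memory}
For each finite $x$ there is a constant $K$ such that the following hold for all $k$ and all types $t$.
\begin{enumerate}
\item[(i)] $|Q_t(x\cdot p^k)-Q_t(y_k)|\le K$.
\item[(ii)] If $D+K<\max\bigl(\nu_t(y_k),P_t(B^k,y_k)\bigr)$, then $\tp_D(x\cdot p^k)$ and $\tp_D(y_k)$ have the same strings of type $t$.
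\end{enumerate}
\end{lemma}

\begin{proof}
As in \eqref{eq:finite}, take $w_0\in V$ such that $\phi(w_0)=x$ and $w_0\ot p$ is highest. Since the weight of $p$ is dominant, $w_0\ot p^k$ is highest for every $k$, and $x\cdot p^k=\phi(w_0\ot p^k)$. Let $V^*$ be the reversed product and put $K=K(V^*)$.

A raising operator acts on one tensor factor at a time, and a prefix of a highest path is highest. Therefore
\[
\hw\bigl((w_0\ot p^k)^*\bigr)=\hw\bigl((p^k)^*\bigr)\ot w'=\hw\bigl(\hw(p^k)^*\bigr)\ot w'
\]
for some $w'\in V^*$. By (F1) and (F3) we obtain $y_k=\theta\,\delta_{V^*}\theta\,(x\cdot p^k)$.

So $y_k$ is reached from $x\cdot p^k$ by $K$ steps conjugated by $\theta$. An ordinary step deletes and creates only singular strings, and preserves the riggings of the others. Hence a conjugated step deletes and creates only strings of rigging $0$, and preserves the depths of the others. The depth of a string of rigging $0$ is the current vacancy number. This is the largest possible depth, so the string may be taken to be last in its sequence.

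Each step changes $Q_t$, $\nu_t$ and $P_t$ by at most one. This gives (i). It also shows that every string of type $t$ which is deleted or created has position greater than $\nu_t(y_k)-K$ and depth at least $P_t(B^k,y_k)-K$. This gives (ii).
\end{proof}

\begin{corollary}\label{cor:E}
For each type $t=(r,l)$ there is a rational number $E_t(p)$ such that, as $k\to\infty$, each of
\[
E(v;p^k)\quad(v\in B^{r,l}),\qquad Q_t(x\cdot p^k)\quad(x\text{ finite}),\qquad Q_t(y_k)
\]
equals $kE_t(p)+O(1)$.
\end{corollary}

\begin{proof}
The values of the carrier $v$ after $0,1,2,\dots$ copies of $p$ form an eventually periodic sequence, because $B^{r,l}$ is finite. So $E(v;p^k)=kE+O(1)$ for a rational number $E$. For $x=\varnothing\cdot v$, Lemma~\ref{lem:energy} gives $E(v;p^k)=Q_t(x\cdot p^k)-Q_t(x)$. Now apply Lemma~\ref{lem:memory}(i).
\end{proof}

\subsection{Soliton content}

Let $\m=(m_t)$ be a finitely supported vector of non-negative integers. Define $\HH$ and $N_a$ as in Section~\ref{sec:1}, and put $P=P(B,\m)$. The \emph{level set} of soliton content $\m$ is
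\[
\Pth(\m)=\{p\in B\mid p\text{ has dominant weight and }E_t(p)=Q_t(\m)\text{ for all }t\}.
\]
For $p\in\Pth(\m)$ and each type $t$, Corollary~\ref{cor:E} gives
\begin{equation}\label{eq:growth}
\nu_t(y_k)=km_t+O(1),\qquad P_t(B^k,y_k)=kP_t+O(1).
\end{equation}
So $\Pth(\m)$ is empty unless all $P_t$ are non-negative. In that case we call $\m$ \emph{admissible}.

If $p$ is highest and $y=\phi(p)$ satisfies $\nu(y)=\m$, then Lemma~\ref{lem:concat} gives
\begin{equation}\label{eq:highest}
\varnothing\cdot p^k=y\cat(y+P)\cat\cdots\cat(y+(k-1)P).
\end{equation}
Hence the highest paths in $\Pth(\m)$ are exactly those with $\nu(\phi(p))=\m$. In particular $\Pth(\m)$ is non-empty for every admissible $\m$.

\begin{remark}\label{rem:regular}
If $P_t\ge1$ for all $t\in\HH$, then $\m$ is regular by Lemma~\ref{lem:concave}(i). If $n=1$ and $B=(B^{1,1})^L$, then $P_{(1,i)}=L-2Q_{(1,i)}(\m)$ is strictly decreasing for $1\le i\le N_1$. So every admissible content of the periodic box-ball system is regular.
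\end{remark}

\subsection{Fixed points}

We call a type $(a,i)$, and a string of that type, \emph{short} if $i\le N_a$ and \emph{long} otherwise.

\begin{theorem}\label{th:fixed}
Let $\m$ be regular and $p\in\Pth(\m)$. There is an element $x(p)\in\X$, having only short strings, with the following properties.
\begin{enumerate}
\item[(i)] $x(p)\cdot p=x(p)$ and $\nu(x(p),p)=\m$.
\item[(ii)] For every finite $x$ the sequence $x\cdot p^k$ converges. Its limit $\hat x$ consists of $x(p)$ and finitely many long strings, whose types satisfy $P_t=0$.
\item[(iii)] The map $\delta_B$ makes the same choices on $\hat x$ as on $x(p)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\xi_k$ and $\eta_k$ be the short and the long part of $x\cdot p^k$. By \eqref{eq:regular} and \eqref{eq:growth}, the maximum in Lemma~\ref{lem:memory}(ii) tends to infinity for each of the finitely many short types. Hence, for fixed $D$ and large $k$, $\tp_D(\xi_k)$ is the short part of $\tp_D(y_k)$. The same lemma for the initial point $x\cdot p$ shows that this is also true of $\tp_D(\xi_{k+1})$. So $\tp_D(\xi_k)$ is eventually constant, and its final value does not depend on $x$. We define $x(p)=\lim\xi_k$.

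By Lemma~\ref{lem:bounded}, the lengths of the strings in all $x\cdot p^k$ have a common bound $I\ge\max_aN_a$. The sum of $i-N_a$ over the long strings of $x\cdot p^k$, where $(a,i)$ is the type of the string, equals
\[
\sum_a\bigl(Q_{(a,I)}(x\cdot p^k)-Q_{(a,N_a)}(x\cdot p^k)\bigr).
\]
This is bounded in $k$ by Corollary~\ref{cor:E}. No step increases the sum, and a step that chooses a long string decreases it. Thus the sum is weakly increasing in $k$ and eventually constant. For large $k$, therefore, $\delta_B$ chooses no long string on the way from $x\cdot p^{k+1}$ to $x\cdot p^k$.

Deleting strings that are never chosen does not alter the choices. So for large $k$ we have
\[
\xi_{k+1}=\xi_k\cdot p,\qquad \eta_{k+1}=\eta_k+P(B,\nu(\xi_k,p)).
\]
By continuity $x(p)\cdot p=x(p)$, and $\nu(\xi_k,p)=\nu(x(p),p)$ for large $k$. This constant increment must be $\m$, by Corollary~\ref{cor:E}. Hence $\eta_{k+1}=\eta_k+P$ for large $k$. The long strings with $P_t>0$ become arbitrarily deep and disappear in the limit, while those with $P_t=0$ do not move. This proves (i) and (ii). Statement (iii) follows because the choices of $\delta_B$ are locally constant.
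\end{proof}

\begin{example}\label{ex:2}
Let $n=2$, $B=(B^{1,1})^6$ and $p=121213$. This path is highest, and $y=\phi(p)$ has $y_{(1,1)}=(0,1,1)$ and $y_{(2,1)}=(0)$. Thus $m_{(1,1)}=3$, $m_{(2,1)}=1$ and $P_{(1,1)}=P_{(2,1)}=1$. By \eqref{eq:highest}, $x(p)$ is the element $x$ of Example~\ref{ex:1}. Six steps $\mathsf D_1$ applied to the element $x'$ of that example output $1,1,2,1,3,2$ and return to $x'$. So $x'$ is fixed by the non-highest path $231211$.
\end{example}

\section{The periodic soliton cellular automaton}\label{sec:4}

\subsection{Time evolutions}

An element $v\in B^{r,l}$ is a \emph{periodic carrier} for $p\in B$ if $v\ot p\simeq p'\ot v$ for some $p'\in B$. Following \cite{KTk,KT}, we call $p$ \emph{evolvable} if, for every $(r,l)$, a periodic carrier exists, and both $p'$ and the local energies at the $L$ sites are independent of its choice. We then put $T^{(r)}_l(p)=p'$. The time evolutions commute with the Weyl group \cite[Theorem~2.2]{KTk}, so it suffices to consider dominant weights.

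\begin{lemma}\label{lem:carrier}
Let $p\in\Pth(\m)$.
\begin{enumerate}
\item[(i)] If $v\in B^{r,l}$ and $v\ot p\simeq p'\ot v$, then $E(v;p)=Q_{(r,l)}(\m)$ and $p'\in\Pth(\m)$.
\item[(ii)] If $x\cdot p=x$, then the output $v$ of $\delta_{r,l}$ on $x$ is a periodic carrier, and the resulting path $p'$ fixes $\delta_{r,l}x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first claim follows from $E(v;p^k)=kE(v;p)$. The paths $p$ and $p'$ have the same weight, and
\begin{equation}\label{eq:intertwine}
(\varnothing\cdot v)\cdot p^k=(\varnothing\cdot p'^{\,k})\cdot v .
\end{equation}
The action of $v$ changes each $Q_t$ by a bounded amount. Hence $E_t(p')=E_t(p)$ by Corollary~\ref{cor:E}.

(ii) Write $x=y\cdot v$ and $v\ot p\simeq p'\ot v'$. Then $(y\cdot p')\cdot v'=y\cdot v$. By Theorem~\ref{th:action} we get $v'=v$ and $y\cdot p'=y$.
\end{proof}

By (i), the level set as defined in \cite{KT} is the set of evolvable paths in $\Pth(\m)$. We shall see that the two sets coincide when $\m$ is regular.

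\subsection{Extended rigged configurations}

The constructions in this subsection follow \cite{KTT,T,KT}. Let $\m$ be admissible. The set $\Jb(\m)$ of \emph{extended rigged configurations} consists of the integer arrays $J=(J_{t,\beta})_{t\in\HH,\,\beta\in\Z}$ with
\[
J_{t,\beta}\le J_{t,\beta+1},\qquad J_{t,\beta+m_t}=J_{t,\beta}+P_t .
\]
For a vector $f$, the array $J+f$ has entries $J_{t,\beta}+f_t$. Here and below, vectors are restricted to $\HH$ when necessary. For $\nu\in\Z^\HH$ the \emph{slide} $\sigma^\nu$ is given by
\[
(\sigma^\nu J)_{t,\beta}=J_{t,\beta+\nu_t}+(G\nu)_t .
\]
Let $\J(\m)$ be the set of classes $[J]$ modulo slides. Translations commute with slides, so they act on $\J(\m)$. Put
\begin{equation}\label{eq:F}
F=\bigl(\delta_{t,t'}P_t+G_{t,t'}m_{t'}\bigr)_{t,t'\in\HH}.
\end{equation}
Note that $F$ sends the vector $(1,\dots,1)$ to $\bh(B)$.

The \emph{symmetry} of $J$ is $\boa=(\alpha_t)_{t\in\HH}$, where $\alpha_t$ is the largest common divisor $\alpha$ of $m_t$ and $P_t$ such that $J_{t,\beta+m_t/\alpha}=J_{t,\beta}+P_t/\alpha$ for all $\beta$. It is unchanged by slides and translations. If $P_t=0$, then $J_{t,\beta}$ is independent of $\beta$ and $\alpha_t=m_t$. Let $F^{(\boa)}$ be obtained from $F$ by dividing each column $t$ by $\alpha_t$.

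\begin{lemma}\label{lem:lattice}
\begin{enumerate}
\item[(i)] We have $\det F>0$. Every class in $F\Z^\HH\backslash\Z^\HH$ contains $\bh(B')$ for some product $B'$.
\item[(ii)] If $\nu_t=k_tm_t$ with $k\in\Z^\HH$, then $\sigma^\nu J=J+Fk$.
\item[(iii)] If $J$ has symmetry $\boa$, then $[J+f]=[J]$ if and only if $f\in F^{(\boa)}\Z^\HH$.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrices $C$ and $(\min(i,j))$ are positive definite. Hence so is $(G_{t,t'})_{t,t'\in\HH}$, which is a principal submatrix of their Kronecker product. Adding the non-negative diagonal matrix with entries $P_t/m_t$ gives $F\,\mathrm{diag}(m_t)^{-1}$. Thus $\det F>0$.

With $\bh_{r,0}=0$, the vectors $2\bh_{r,l}-\bh_{r,l-1}-\bh_{r,l+1}$ are the unit vectors. So the $\bh_{r,l}$ generate $\Z^\HH$ as a group. They therefore generate the finite quotient as a semigroup, which proves (i). Statement (ii) is immediate.

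If $J+f=\sigma^\nu J$, then $J_{t,\beta+\nu_t}-J_{t,\beta}$ is independent of $\beta$. The integers $\nu_t$ with this property form a subgroup of $\Z$ containing $m_t$, and this subgroup is $(m_t/\alpha_t)\Z$. For $\nu_t=k_tm_t/\alpha_t$ we have $\sigma^\nu J=J+F^{(\boa)}k$. This proves (iii).
\end{proof}

\subsection{The scattering map}

We call $x\in\X$ \emph{$\m$-periodic} if $x_t$ is finite for $t\notin\HH$, while for $t\in\HH$ it is infinite and satisfies $x_{t,\beta+m_t}=x_{t,\beta}+P_t$ for large $\beta$. Let $\nu^\circ(x)$ be the vector that counts the strings of $x$ with types outside $\HH$. There is a unique $J(x)\in\Jb(\m)$ such that
\begin{equation}\label{eq:J}
J(x)_{t,1-\beta}=-x_{t,\beta}-(G\nu^\circ(x))_t\qquad\text{for $t\in\HH$ and large }\beta .
\end{equation}

\begin{lemma}\label{lem:angle}
\begin{enumerate}
\item[(i)] If $x$ is $\m$-periodic and $w\in B'$, then $x\cdot w$ is $\m$-periodic and $[J(x\cdot w)]=[J(x)-\bh(B')]$.
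\item[(ii)] In Theorem~\ref{th:fixed}, both $x(p)$ and $\hat x$ are $\m$-periodic, and $[J(\hat x)]=[J(x(p))]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $\nu(x,w)=\nu'+\nu''$, with $\nu'$ supported on $\HH$ and $\nu''$ outside $\HH$. By \eqref{eq:tail}, $x\cdot w$ is $\m$-periodic, and $\nu^\circ(x\cdot w)=\nu^\circ(x)+\nu''$. For large $\beta$ we get
\begin{align*}
J(x\cdot w)_{t,1-\beta}&=-x_{t,\beta-\nu'_t}-\bh(B')_t+(G(\nu'+\nu''))_t-(G(\nu^\circ(x)+\nu''))_t\\
&=(\sigma^{\nu'}J(x))_{t,1-\beta}-\bh(B')_t .
\end{align*}

(ii) We use $x(p)\cdot p=x(p)$ and $\nu(x(p),p)=\m$. For $t\in\HH$ the sequence $x(p)_t$ cannot be finite, since $p$ would lengthen it. So \eqref{eq:tail} gives its periodicity. For a short type $t\notin\HH$ we have $P_t>0$ by regularity, and \eqref{eq:tail} shows that $x(p)_t$ cannot be infinite. Thus $x(p)$ and $\hat x$ are $\m$-periodic.

Let $\bg_t=(G_{t',t})_{t'\in\HH}$. Adjoining a long string of type $t=(b,j)$ changes $J$ by $-\bg_t$. Suppose $P_t=0$. By Lemma~\ref{lem:concave}(ii), either $\bg_t=0$, or $\bg_t=\bg_{t'}$ with $t'=(b,N_b)\in\HH$ and $P_{t'}=0$. In the second case $J_{t',\beta}$ is independent of $\beta$, so subtracting $\bg_{t'}$ is a slide.
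\end{proof}

In the rest of this subsection $\m$ is regular. We define the \emph{scattering map}
\[
\Phi:\Pth(\m)\to\J(\m),\qquad \Phi(p)=[J(x(p))].
\]
If $p$ is highest, then \eqref{eq:highest} and \eqref{eq:J} give $J(x(p))_{t,\beta}=P_t-\phi(p)_{t,m_t+1-\beta}$ for $1\le\beta\le m_t$. These are the riggings of $\phi(p)$ in increasing order. So on highest paths $\Phi$ is the map of \cite{KTT,KT}.

\begin{proposition}\label{prop:inj}
Let $\Phi(p)=[J]$. Choose a product $B'$ and $k\in\Z^\HH$ such that $\bh(B')_t=J_{t,0}-(Fk)_t$ for $t\in\HH$. Define $\zeta\in\X$ by
\[
\zeta_{t,\beta}=J_{t,0}-J_{t,1-\beta}\qquad(t\in\HH,\ \beta\ge1),
\]
with no strings of other types. Then $x(p)=\delta_{B'}\zeta$. In particular $\Phi$ is injective.
\end{proposition}

\begin{proof}
The choice is possible by Lemma~\ref{lem:lattice}(i). Put $x=x(p)$ and write $J(x)=\sigma^\kappa J$. For a large integer $M$ define $\rho\in\Z^\HH$ by $\rho_t=\kappa_t+(M+k_t)m_t$. Write $x=y\cat z$, where $y$ consists of the first $\rho_t$ strings of each type $t\in\HH$ and of all strings of the other types. Thus $\nu(y)=\nu^\circ(x)+\rho$.

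For $t\in\HH$ and $\beta\ge0$, formula \eqref{eq:J} and Lemma~\ref{lem:lattice}(ii) give
\[
x_{t,\rho_t+\beta}+(G\nu(y))_t=-(\sigma^{-\rho}J(x))_{t,1-\beta}=-J_{t,1-\beta}+M\bh(B)_t+(Fk)_t .
\]
Equivalently,
\begin{equation}\label{eq:cut}
x_{t,\rho_t+\beta}+\bh(B')_t=P_t(B^M,y)+J_{t,0}-J_{t,1-\beta}.
\end{equation}
The cases $\beta\ge1$ say that $z+\bh(B')=\zeta+P(B^M,y)$.

Next we show that $y+\bh(B')\in\RC(B^M)$ for large $M$. For $t\in\HH$, the required bound on the depths is the case $\beta=0$ of \eqref{eq:cut}, since $J_{t,0}\le J_{t,1}$. The strings of $y$ with types $t\notin\HH$ are finite in number and independent of $M$. They are short, so $P_t>0$ by regularity. As $P_t(B^M,y)-MP_t$ does not depend on $M$, the bound holds for them when $M$ is large.

Let $q\in B^M$ be the highest path with $\phi(q)=y+\bh(B')$. Lemma~\ref{lem:concat} gives
\[
x\cdot u_{B'}=(y+\bh(B'))\cat(\zeta+P(B^M,y))=\zeta\cdot q .
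\]
Since $\delta_Bx=x$ and the maps $\delta$ commute,
\[
x=\delta_{B^M}\delta_{B'}(x\cdot u_{B'})=\delta_{B'}\delta_{B^M}(\zeta\cdot q)=\delta_{B'}\zeta .
\]
The right side was constructed from $J$ alone, and $p$ is the output of $\delta_B$ on $x$. Hence $\Phi(p)$ determines $p$.
\end{proof}

\begin{proposition}\label{prop:linear}
Every $p\in\Pth(\m)$ is evolvable, and $\Phi(T^{(r)}_lp)=\Phi(p)+\bh_{r,l}$.
\end{proposition}

\begin{proof}
A periodic carrier exists by Lemma~\ref{lem:carrier}(ii), applied to $x(p)$. Let $v\in B^{r,l}$ be any periodic carrier, and let $p'\in\Pth(\m)$ be the resulting path. Letting $k\to\infty$ in \eqref{eq:intertwine}, we get $\hat x=\hat x'\cdot v$, where $\hat x$ and $\hat x'$ are limits as in Theorem~\ref{th:fixed} for $p$ and $p'$. Lemma~\ref{lem:angle} yields $\Phi(p)=\Phi(p')-\bh_{r,l}$. By Proposition~\ref{prop:inj}, $p'$ does not depend on $v$.

Let $w$ be a prefix of $p$. Since $\hat x\in\X\cdot v$, Lemma~\ref{lem:energy} gives $E(v;w)=Q_{(r,l)}(\nu(\hat x,w))$. Both $\hat x$ and $x(p)$ are fixed by $p$, so Theorem~\ref{th:fixed}(iii) gives $\nu(\hat x,w)=\nu(x(p),w)$. Thus the partial sums of the local energies do not depend on $v$ either.
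\end{proof}

\begin{remark}
A periodic carrier can be found by iteration. Start from any $v\in B^{r,l}$ and let $v_k$ be its value after $k$ copies of $p$. Then $v_k$ is the output of $\delta_{r,l}$ on $(\varnothing\cdot v)\cdot p^k$, so it is eventually constant by Theorem~\ref{th:fixed}. If $P_t>0$ for all long types, then the limit $\hat x$ is always $x(p)$, and the periodic carrier is unique.
\end{remark}

\begin{proposition}\label{prop:surj}
Every element of $\J(\m)$ is the image under $\Phi$ of a path obtained from a highest path in $\Pth(\m)$ by time evolutions.
\end{proposition}

\begin{proof}
Given $J$, use Lemma~\ref{lem:lattice}(i) to write $J_{t,1}=\bh(B')_t+(Fk)_t$ for $t\in\HH$. The array $J'=J-\bh(B')-Fk$ satisfies
\[
0=J'_{t,1}\le\dots\le J'_{t,m_t}\le J'_{t,m_t+1}=P_t .
\]
So the numbers $J'_{t,1},\dots,J'_{t,m_t}$ are the riggings of an element of $\RC(B)$ with $\nu=\m$. Its highest path $p_+$ has $\Phi(p_+)=[J']$. Apply $T^{(r)}_l$ to $p_+$ once for each factor $B^{r,l}$ of $B'$. By Proposition~\ref{prop:linear}, the resulting path has image $[J'+\bh(B')]=[J]$.
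\end{proof}

\begin{example}\label{ex:3}
By Examples~\ref{ex:1} and~\ref{ex:2} we have $T^{(2)}_1(121213)=231211$. Listing the entries with $1\le\beta\le m_t$, we find
\[
J(x)=((0,0,1),(1)),\qquad J(x')=((-1,-1,-1),(0)).
\]
Indeed $J(x')=\sigma^{(-1,-1)}(J(x)+\bh_{2,1})$.
\end{example}

\subsection{The invariant tori}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $B$ be any tensor product of Kirillov--Reshetikhin crystals of type $A^{(1)}_n$, and let $\m$ be regular.
\begin{enumerate}
\item[(i)] Every path in $\Pth(\m)$ is evolvable. The time evolutions $T^{(r)}_l$ generate an abelian group $\mathcal T$ of permutations of $\Pth(\m)$, and every $\mathcal T$-orbit contains a highest path.
\item[(ii)] The map $\Phi:\Pth(\m)\to\J(\m)$ is a bijection which turns $T^{(r)}_l$ into translation by $\bh_{r,l}$.
\item[(iii)] If $\Phi(p)$ has symmetry $\boa$, then the orbit $\mathcal T\cdot p$ is in bijection with the torus $F^{(\boa)}\Z^\HH\backslash\Z^\HH$, in such a way that $T^{(r)}_l$ acts as translation by $\bh_{r,l}$.
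\end{enumerate}
\end{theorem}

\begin{proof}
Propositions~\ref{prop:inj}, \ref{prop:linear} and~\ref{prop:surj} give (ii). They also give (i), because translations are commuting permutations of $\J(\m)$. The vectors $\bh_{r,l}$ generate $\Z^\HH$, so $\Phi$ maps $\mathcal T\cdot p$ onto $\Phi(p)+\Z^\HH$. The stabilizer of $\Phi(p)$ in $\Z^\HH$ is $F^{(\boa)}\Z^\HH$ by Lemma~\ref{lem:lattice}(iii).
\end{proof}

\subsection{Necessity of regularity}

\begin{theorem}\label{th:converse}
Let $\m$ be admissible but not regular. Then either $\Pth(\m)$ contains a path that is not evolvable, or there is no map $\Pth(\m)\to\J(\m)$ which turns every $T^{(r)}_l$ into translation by $\bh_{r,l}$.
\end{theorem}

\begin{proof}
Suppose that all paths in $\Pth(\m)$ are evolvable. By assumption there is a type $t=(b,j)$ with $j<N_b$ and $m_t=P_t=0$. Take a highest path $p\in\Pth(\m)$, put $y=\phi(p)$, and let
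\[
\zeta=y\cat(y+P)\cat(y+2P)\cat\cdots .
\]
Let $\zeta'$ be $\zeta$ with one singular string of type $t$ adjoined. Since $P_t=0$, Lemma~\ref{lem:concat} shows that $p$ fixes both $\zeta$ and $\zeta'$.

Put $B'=B^{b,j}\ot B^{b,j}$ and $B''=B^{b-1,j}\ot B^{b+1,j}$. Factors and time evolutions with upper index $0$ or $n+1$ are omitted. The vector $\bh(B')-\bh(B'')$ is column $t$ of $G$. Hence a single singular string of type $t$ forms an element of $\RC(B')$, with vacancy numbers $\bh(B'')$. Let $q\in B'$ be its highest path. Lemma~\ref{lem:concat} gives $\zeta\cdot q=\zeta'\cdot u_{B''}$, and therefore
\[
\delta_{B''}\zeta=\delta_{B'}\zeta' .
\]
By Lemma~\ref{lem:carrier}, the left side is fixed by $T^{(b-1)}_jT^{(b+1)}_jp$ and the right side by $(T^{(b)}_j)^2p$. An element of $\X$ is fixed by at most one path in $B$, namely its output under $\delta_B$. So these two paths are equal.

Suppose a map as in the statement exists, and let $\boa$ be the symmetry of the image of $p$. Then $\bg_t\in F^{(\boa)}\Z^\HH$ by Lemma~\ref{lem:lattice}(iii). On the other hand, Lemma~\ref{lem:concave}(ii) gives
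\[
\bg_t=(1-c)\,\bg_{(b,j')}+c\,\bg_{(b,j'')},\qquad 0<c<1,
\]
where $(b,j'')\in\HH$ has vacancy number $0$. Thus $\bg_{(b,j'')}$ is a column of $F^{(\boa)}$. Likewise $\bg_{(b,j')}$ is another column, or is zero. The columns are linearly independent and $c\notin\Z$, which is a contradiction.
\end{proof}

\begin{example}
For $n=2$ and $B=(B^{1,1})^6$, the path $112233$ has $m_{(1,2)}=2$ and $m_{(2,2)}=1$. This content is irregular, since $m_{(2,1)}=P_{(2,1)}=0$. It is the example of \cite{KTk,KT} in which $T^{(2)}_1$ leads to the non-evolvable path $213213$. Of the nineteen contents in the two counting tables of \cite[Section~4]{KTk}, exactly two violate \eqref{eq:regular}. They are the two reported there as not being stable under the time evolutions.
\end{example}

\section{Periods and multiplicities of the tori}\label{sec:5}

Let $\m$ be regular. The two corollaries below follow from Theorem~\ref{th:main} by the arguments of \cite{T,KT}, which we include for completeness.

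\subsection{Periods of the time evolutions}

\begin{corollary}
If $\Phi(p)$ has symmetry $\boa$, then the period of $p$ under $T^{(r)}_l$ is the least common denominator of the entries of $(F^{(\boa)})^{-1}\bh_{r,l}$.
\end{corollary}

\begin{proof}
By Theorem~\ref{th:main}(iii), the period is the least $k\ge1$ with $k\bh_{r,l}\in F^{(\boa)}\Z^\HH$.
\end{proof}

Since $F\Z^\HH\subset F^{(\boa)}\Z^\HH$, the period divides the least common denominator of $F^{-1}\bh_{r,l}$, with equality when $\boa=(1,\dots,1)$. By Cramer's rule, this last number is the generic period proposed in \cite{KTk}.

\begin{example}
For the path of Example~\ref{ex:2} we have
\[
F^{(\boa)}=F=\begin{pmatrix}7&-1\\-3&3\end{pmatrix},\qquad
F^{-1}=\frac1{18}\begin{pmatrix}3&1\\3&7\end{pmatrix}.
\]
Its orbit has $18$ elements. The periods under $T^{(1)}_1$ and $T^{(2)}_1$ are $6$ and $18$.
\end{example}

\subsection{The number of tori}

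Let $\mu$ be the M\"obius function. For a common divisor $\alpha$ of integers $m\ge1$ and $P\ge0$, put
\[
c_\alpha(m,P)=\frac{\alpha}{m}\sum_{\alpha\,\mid\, d\,\mid\,\gcd(m,P)}\mu(d/\alpha)\binom{(P+m)/d-1}{m/d-1}.
\]

\begin{corollary}
The level set $\Pth(\m)$ contains exactly $\prod_{t\in\HH}c_{\alpha_t}(m_t,P_t)$ orbits of symmetry $\boa$, each with $\det F/\prod_t\alpha_t$ elements. Its cardinality is the number $\Omega(\m)$ in \eqref{eq:omega}.
\end{corollary}

\begin{proof}
The orbits correspond to the elements of $\Jb(\m)$ modulo translations and slides. Modulo translations, the sequence $(J_{t,\beta})_\beta$ is determined by its differences. These form an $m_t$-periodic sequence of non-negative integers with sum $P_t$ over a period. Slides shift the difference sequences, independently for each $t$.

For $d\mid\gcd(m_t,P_t)$, there are $\binom{(P_t+m_t)/d-1}{m_t/d-1}$ difference sequences with period $m_t/d$. M\"obius inversion counts those with least period $m_t/\alpha_t$, and these fall into classes of size $m_t/\alpha_t$ under shifts. This gives the number of orbits. Finally,
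\[
\sum_\alpha\frac{c_\alpha(m,P)}{\alpha}=\frac1m\binom{P+m-1}{m-1},
\]
which gives \eqref{eq:omega}.
\end{proof}

\begin{example}
Let $n=2$, $B=(B^{1,1})^2\ot(B^{2,1})^2$ and $m_{(1,1)}=m_{(2,1)}=1$. Both vacancy numbers are $1$, and $F=\left(\begin{smallmatrix}3&-1\\-1&3\end{smallmatrix}\right)$. So the level set is a single torus with $8$ points, on which $T^{(1)}_1$ has period $8$. Write $\bar\jmath$ for the column that omits the letter $j$. The map $R$ sends $j\ot\bar\jmath$ to $\overline{j-1}\ot(j-1)$, with letters taken modulo $3$, and transposes all other pairs. The orbit is
\[
31\bar3\bar3\to13\bar3\bar3\to21\bar2\bar3\to12\bar2\bar3\to11\bar1\bar3\to21\bar3\bar2\to12\bar3\bar2\to11\bar3\bar1\to31\bar3\bar3 .
\]
\end{example}

\appendix
\section{Two auxiliary lemmas}\label{app}

The first lemma collects consequences of the standard concavity of vacancy numbers. Recall that $\bg_t=(G_{t',t})_{t'\in\HH}$. We put $P_{(a,0)}=0$ and $\bg_{(a,0)}=0$.

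\begin{lemma}\label{lem:concave}
Let $B$ be a product and $\m$ a finitely supported non-negative integer vector with support $\HH$. Suppose that $P_t=P_t(B,\m)\ge0$ for all $t\in\HH$.
\begin{enumerate}
\item[(i)] All $P_t$ are non-negative. If $P_t>0$ on $\HH$, then $P_{(a,i)}>0$ for $1\le i\le N_a$.
\item[(ii)] Let $(b,j)\notin\HH$ and $P_{(b,j)}=0$. Let $j'<j<j''$ be the neighbours of $j$ in $\{0,\infty\}\cup\{i\mid(b,i)\in\HH\}$. Then $P_{(b,i)}=0$ for all integers $i$ in $[j',j'']$. If $j''=\infty$, then $\bg_{(b,j)}=\bg_{(b,j')}$. Otherwise
\[
\bg_{(b,j)}=\frac{j''-j}{j''-j'}\,\bg_{(b,j')}+\frac{j-j'}{j''-j'}\,\bg_{(b,j'')} .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
With $Q=0$ in the colours $0$ and $n+1$, we have
\[
P_{(b,i)}=\bh(B)_{(b,i)}+Q_{(b-1,i)}(\m)+Q_{(b+1,i)}(\m)-2Q_{(b,i)}(\m).
\]
The first three terms are concave and weakly increasing in $i\ge0$. The last term is linear between consecutive elements of $\{0\}\cup\{i\mid(b,i)\in\HH\}$, and constant for $i\ge N_b$. This proves (i).

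In (ii), the function $i\mapsto P_{(b,i)}$ is concave and non-negative on $[j',j'']$, and it vanishes at an interior point. So it vanishes on the whole interval, and each of its concave summands is linear there. Consequently $\HH$ contains no type $(a,i)$ with $|a-b|\le1$ and $j'<i<j''$. For $(a,i)\in\HH$, the function $k\mapsto C_{ab}\min(i,k)$ is therefore linear on $[j',j'']$, and it is constant there if $j''=\infty$.
\end{proof}

The second lemma is needed for Theorem~\ref{th:fixed}. Its proof uses a truncation of the cocharge of a rigged configuration.

\begin{lemma}\label{lem:bounded}
Let $p\in\Pth(\m)$ and let $x$ be finite. Then the lengths of the strings in $x\cdot p^k$ are bounded independently of $k$.
\end{lemma}

\begin{proof}
As in the proof of Lemma~\ref{lem:memory}, we have $x\cdot p^k\in\RC(V\ot B^k)$ for a fixed product $V$. Let $I\ge1$ be an upper bound for all $N_a$ and for the widths of all factors of $V\ot B$. The number of strings longer than $I$ in $x\cdot p^k$ is $\sum_a(Q_{(a,I+1)}-Q_{(a,I)})(x\cdot p^k)$. It is bounded by Corollary~\ref{cor:E}, and no step increases it. So there is $k_0$ such that, for $k\ge k_0$, no step from $x\cdot p^{k+1}$ to $x\cdot p^k$ chooses a string of length $I+1$.

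For a rigged configuration, let $c_j\in\Z^n$ be the vector whose $a$-th entry counts the strings of colour $a$ and length at least $j$. Put
\[
W=(\text{sum of the riggings of the strings longer than }I)+\frac12\sum_{j>I}{}^tc_j\,C\,c_j .
\]
We claim that the steps just mentioned preserve $W$. This is clear for $\mathsf S_{r,s}$. In a step $\mathsf D_r$, only chosen strings of length at least $I+2$ affect $W$.

Consider such a string, of colour $a$ and length $\ell=\ell_a$. In terms of the vacancy numbers before the step, its rigging changes from $P_{(a,\ell)}$ to $P_{(a,\ell-1)}+\Delta_{(a,\ell-1)}$. Since $\ell-1$ exceeds the widths of all factors, $P_{(a,\ell-1)}-P_{(a,\ell)}=(Cc_\ell)_a$. By \eqref{eq:Delta}, the rigging therefore increases by
\[
(Cc_\ell)_a-1+\chi(\ell_{a-1}=\ell).
\]
The step also subtracts from $c_j$ the indicator vector of $\{a\mid\ell_a=j\}$, for each $j>I$. So $\frac12\,{}^tc_j\,C\,c_j$ increases by
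\[
\sum_{a:\,\ell_a=j}\bigl(-(Cc_j)_a+1-\chi(\ell_{a-1}=j)\bigr).
\]
The two contributions cancel, which proves the claim.

Thus $W(x\cdot p^k)$ is constant for $k\ge k_0$. Riggings are non-negative, and $\frac12\,{}^tc\,C\,c\ge1$ for every non-zero integer vector $c$. Hence no string of $x\cdot p^k$ is longer than $I+W(x\cdot p^k)$.
\end{proof}

\end{document}
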